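\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\phi}{\varphi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{On Balanced Edge-Coloring Games in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the balanced Ramsey game, $r$ random edges arrive in each step, and a player has to give them $r$ different colors without creating a monochromatic copy of a fixed graph $F$. In the Achlioptas game only one color counts. Gugelmann and Sp\"ohel proved that the vertex versions of the two games always have the same threshold, whereas the edge versions need not. We show that the edge versions have the same threshold for every $r\ge2$ and every $2$-balanced graph $F$ with $m_2(F)\ge 1+C/r$, where $C$ is an absolute constant. The density condition is best possible up to the value of $C$. We also determine the balanced Ramsey threshold of all cliques and all graphs $K_{t,t}$, for every number of colors.
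\end{abstract}

\maketitle

\section{Introduction}

\subsection{The balanced Ramsey game}
Fix a graph $F$ and an integer $r\ge2$. A single player, called Painter, faces a board with $n$ vertices and initially no edges. Each step brings $r$ new edges, drawn uniformly from the pairs not seen so far. Painter has to distribute her $r$ colors among them at once, one color per edge, and she loses when a monochromatic copy of $F$ appears. This is the \emph{balanced Ramsey game}. A function $N_0(n)$ is its \emph{threshold} if some strategy a.a.s.\footnote{That is, with probability $1-o(1)$ as $n\to\infty$. We write $f\ll g$ or $g\gg f$ for $f=o(g)$.} survives $N$ steps whenever $N\ll N_0$, and every strategy a.a.s.\ loses within $N$ steps whenever $N\gg N_0$.

The game is due to Marciniszyn, Mitsche and Stojakovi\'c~\cite{MMS}, who found the threshold for cycles and two colors. Prakash, Sp\"ohel and Thomas~\cite{PST} found it for a class of pairs $(F,r)$ that includes all cycles, and includes the clique $K_t$ if $r\ge t$.

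\subsection{The Achlioptas game}
If Painter only loses by creating $F$ in the first color, we obtain the \emph{Achlioptas game}. Its threshold is clearly an upper bound on the balanced Ramsey threshold. Krivelevich, Loh and Sudakov~\cite{KLS} determined it for cycles, cliques and the graphs $K_{t,t}$. M\"utze, Sp\"ohel and Thomas~\cite{MST} proved that for every $F$ it equals $n^{2-1/m^{r*}(F)}$, with an explicit parameter $m^{r*}(F)$ that we recall in Section~\ref{sec:achl}.

Krivelevich, Sp\"ohel and Steger~\cite{KSS} asked whether the two thresholds agree for all graphs that contain a cycle. Gugelmann and Sp\"ohel~\cite{GS} showed that they do not: three or more cycles of equal length joined at a vertex form a counterexample. Their main result is that the thresholds do agree, for all $F$ and $r$, if the player colors vertices instead of edges. In the edge case, agreement has to our knowledge been established only for the pairs covered by~\cite{PST}.

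\subsection{Agreement in the edge case}
Let $m_2(F)$ be the maximum of $(e(H)-1)/(v(H)-2)$ over all $H\subseteq F$ with $v(H)\ge3$. The graph $F$ is \emph{$2$-balanced} if $H=F$ attains the maximum. We prove the edge analogue of the main result of~\cite{GS} for all $2$-balanced graphs that are not too sparse.

\begin{theorem}[Main result]\label{thm:main}
There is an absolute constant $C$ such that for every $r\ge2$ and every $2$-balanced graph $F$ with $m_2(F)\ge1+C/r$, the balanced Ramsey game and the Achlioptas game have the same threshold, namely $n^{2-1/m^{r*}(F)}$.
\end{theorem}

In particular, every $2$-balanced graph with $m_2(F)\ge 1+C/2$ is covered for all $r\ge2$ simultaneously. The proof gives $C=10$ for $r\ge60$, and $C=2^{36}$ in general.

The counterexamples in~\cite{GS} are not $2$-balanced. Those made of triangles have $m_2(F)=2$, so $2$-balancedness cannot be omitted from Theorem~\ref{thm:main}. One might hope that the density condition can be omitted for graphs with a cycle. This is false, and the condition is optimal up to the value of $C$.

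\begin{theorem}\label{thm:sharp}
For every $r\ge2$ there is a $2$-balanced graph $F$ with $m_2(F)=1+1/(3r+2)$ whose balanced Ramsey threshold is strictly lower than its Achlioptas threshold.
\end{theorem}

For the graphs studied in~\cite{KLS} our method needs no largeness assumption. The next theorem removes the restriction $r\ge t$ from the result of~\cite{PST} on cliques.

\begin{theorem}\label{thm:cliques}
Let $r\ge2$, and let $F=K_t$ with $t\ge4$ or $F=K_{t,t}$ with $t\ge3$. Set $s=\lfloor\log_r((r-1)t+1)\rfloor$. The threshold of the balanced Ramsey game is $n^{2-\theta}$, where
\begin{equation}\label{eq:kls}
\theta=\frac{r^s(v(F)-2)+2}{r^s(e(F)-s)+\frac{r^s-1}{r-1}}.
\end{equation}
\end{theorem}

For example, the threshold for $K_4$ and two colors is $n^{28/19}$. We do not determine the balanced Ramsey threshold of an arbitrary graph, and this remains open.

Our strategy is essentially the known one. It ranks ordered subgraphs of $F$ by their danger, as in~\cite{MST}, and compares $r$ disjoint assignments of the colors, as in~\cite{GS}. The obstacle in the edge case, pointed out in~\cite{GS}, is that one edge may be dangerous in several colors, for reasons that overlap. The new part is the treatment of these overlaps. We expose the reasons for Painter's decisions backwards in time, and distinguish clean from colliding steps, in the spirit of the $0$-statement of the random Ramsey theorem (see e.g.~\cite{NS}). Each decision that is still unexplained keeps a vertex that is incident with only one color. A collision at such a vertex makes the exposed graph so much rarer that the explanation is no longer needed.

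\subsection{Organization of this paper}
In Section~\ref{sec:achl} we rewrite the Achlioptas threshold in terms of edge weights. In Section~\ref{sec:plans} we state a general lower bound and deduce Theorems~\ref{thm:main} and~\ref{thm:cliques} from it. That lower bound is proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sparse}.

\section{On the Achlioptas game}\label{sec:achl}

Throughout, $F$ has $m$ edges and no isolated vertices. Subgraphs may have isolated vertices, and deleting an edge does not delete its ends. An \emph{ordering} lists the edges of $F$ as $e_1,\dots,e_m$, from the oldest to the youngest. We write $F_{<g}$ for the spanning subgraph formed by the edges older than $g$. For a function $q$ on edges, $q(H)$ is its sum over $E(H)$. We set $\mu_x(H):=v(H)-x\,e(H)$, and once $0<\theta<2$ is fixed,
\[
\mu:=\mu_\theta,\qquad c^*:=\frac{2-\theta}{r}.
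\]

Given an ordering, let $H_1\subseteq F$ have the edges $f_1,\dots,f_h$, where $h\ge1$, listed from the youngest to the oldest. For $i\ge2$ let $H_i\subseteq H_1-\{f_1,\dots,f_{i-1}\}$ contain $f_i$. Put $a_1:=r$ and $a_i:=(r-1)\sum_{j<i:\,f_i\in H_j}a_j$, and define
\begin{equation}\label{eq:mr}
m^{r*}(F):=\min_{\text{orderings}}\ \max_{H_1,\dots,H_h}\ \frac{1+\sum_i a_i(e(H_i)-1)}{2+\sum_i a_i(v(H_i)-2)}.
\end{equation}

\begin{theorem}[\cite{MST}]\label{thm:mst}
The threshold of the Achlioptas game is $n^{2-1/m^{r*}(F)}$.
\end{theorem}

We use the following variant of the recursion in~\cite{MST}. Fix $\theta$ and an ordering. The \emph{canonical weights} are defined, from the oldest edge to the youngest, by
\[
q(g):=2-\min\{\lambda(J): J\subseteq F_{<g},\ g\subseteq V(J)\},\qquad \lambda(J):=\mu(J)-(r-1)q(J).
\]
Note that $q(g)\ge0$. Since $\lambda(J\cup J')+\lambda(J\cap J')=\lambda(J)+\lambda(J')$, there is a unique largest minimizer, which we call $J(g)$.

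\begin{lemma}\label{lem:weights}
If $h\in E(J(g))$, then $J(h)\subseteq J(g)$. Moreover, $1/m^{r*}(F)\le\theta$ if and only if every ordering has an edge $g$ with $q(g)\ge c^*$. The same equivalence holds with both inequalities strict.
\end{lemma}

\begin{proof}
The graph $J(g)\cap J(h)$ competes in the minimization for $h$. Hence $\lambda(J(g)\cup J(h))\le\lambda(J(g))$, which gives the first claim.

For $H_1,\dots,H_h$ as in~\eqref{eq:mr}, let
\[
t_i:=\mu(H_i-f_i)-2+(r-1)\sum_{j>i:\,f_j\in H_i}t_j .
\]
By the definition of the $a_i$, the denominator in~\eqref{eq:mr} minus $\theta$ times the numerator equals $2-\theta+rt_1$. Downward induction gives $t_i\ge\lambda(H_i-f_i)-2\ge-q(f_i)$. Equality holds if $H_i=J(f_i)+f_i$ for all $i$, and by the first claim this choice is admissible for any $f_1$. So the least value of $2-\theta+rt_1$ is $r(c^*-\max_g q(g))$.
\end{proof}

Now let $F$ be $2$-balanced, let $\alpha:=1/m_2(F)$, and suppose that $\delta:=\theta-\alpha\ge0$. Every $H\subseteq F$ with $v(H)\ge2$ satisfies $\mu_\alpha(H)\ge2-\alpha$, with equality for $H=F$. Define
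\[
\sigma(J):=\mu_\alpha(J)-2,\qquad \gamma(J):=\delta\, e(J)+(r-1)q(J),
\]
so that $2-\lambda(J)=\gamma(J)-\sigma(J)$. If $J\subseteq F-g$ contains both ends of $g$, then $\sigma(J)\ge0$. Also $\sigma(F_{<e_i})=(m-i)\alpha$. Hence the canonical weights satisfy
\begin{equation}\label{eq:gamma}
q(e_i)\le\gamma(F_{<e_i})\le\gamma(F-e_m)=q(e_m).
\end{equation}

\section{Plans}\label{sec:plans}

A plan tells Painter which subgraphs to watch and how dangerous they are.

\begin{definition}
A \emph{plan} for $(F,r,\theta)$ specifies, for each ordering, weights $q(g)\ge0$ on the edges of $F$, and for each $g$ with $q(g)>0$ a graph $J(g)\subseteq F_{<g}$ containing both ends of $g$, such that
\begin{enumerate}[\upshape(P1)]
\item $q(g)\le 2-\mu(J(g))+(r-1)q(J(g))$;
\item $J(h)\subseteq J(g)$ whenever $h\in E(J(g))$ and $q(h)>0$;
\item $q(e_m)=c^*$, $J(e_m)=F-e_m$, and $q(e_i)\le c^*/r$ for $i<m$.
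\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:lower}
Let $\theta$ be rational, $0<\alpha\le\theta<2$ and $0<\beta\le1/20$. Suppose that there is a plan for $(F,r,\theta)$, and that
\begin{enumerate}[\upshape(a)]
\item $\mu_\alpha(H)\ge2-\alpha$ for all $H\subseteq F$ with $2\le v(H)<v(F)$;
\item in every ordering, $\mu_\alpha(F-e_m)\le2$, and $\mu_\alpha(J(g))<2+\beta$ whenever $q(g)>0$;
\item either $(r-1)q(F-e_m)\le1-\alpha-2\beta$ in every ordering, or $r=2$ and $\alpha+2\beta\le2^{-21}$.
\end{enumerate}
Then Painter a.a.s.\ survives $N\ll n^{2-\theta}$ steps of the balanced Ramsey game.
\end{theorem}

Before proving this, we derive our two positive results from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha:=1/m_2(F)<1$ and $\theta:=1/m^{r*}(F)$. At parameter $\alpha$ all canonical weights vanish, and at parameter $1$ the youngest edge has weight at least $1$. So $\alpha<\theta\le1$ by Lemma~\ref{lem:weights}. By Theorem~\ref{thm:mst} it suffices to verify the hypotheses of Theorem~\ref{thm:lower}. Condition (a) and the first part of (b) hold because $F$ is $2$-balanced.

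Fix an ordering and start with the canonical weights. They satisfy (P1) and (P2), and $\gamma(F-e_m)\ge c^*$ by Lemma~\ref{lem:weights} and~\eqref{eq:gamma}.

Any weights with these three properties can be \emph{truncated} to a plan. Take the least $i\ge0$ with $\delta(m-1)+(r-1)\sum_{j\le i}q(e_j)\ge c^*$. If $i\ge1$, lower $q(e_i)$ until equality holds. Set $q(e_j):=0$ for $i<j<m$, and define $q(e_m)$ and $J(e_m)$ by (P3). If now $g\ne e_m$ has positive weight, then
\[
q(g)\le\gamma(J(g))-\sigma(J(g))\qquad\text{and}\qquad\gamma(J(g))+(r-1)q(g)\le c^*.
\]
Thus $q(g)\le c^*/r$ and $\sigma(J(g))<c^*$. We have obtained a plan, and it satisfies $(r-1)q(F-e_m)\le c^*\le2/r$.

Suppose that $r\ge60$ and $m_2(F)\ge1+10/r$. Then $\alpha\le1-8/r$, and the truncated canonical weights satisfy (b) and (c) with $\beta:=3/r$.

Suppose that $r<60$ and $m_2(F)\ge1+2^{36}/r$. Then $\alpha\le2^{-30}$, and we set $\beta:=2^{-23}$. Condition (c) holds for any truncated weights, in its first form if $r\ge3$ and in its second form if $r=2$. To obtain (b), we modify the canonical weights before truncating them.

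Let $e_i$ be the first edge with $q(e_i)>0$ and $\sigma(J(e_i))\ge\beta$. If there is none, no modification is needed. We have $\gamma(F_{<e_i})\ge\gamma(J(e_i))>\beta$. As $J(e_i)$ maximizes $\gamma-\sigma$, it follows that
\[
\beta\le\sigma(J(e_i))\le\sigma(F_{<e_i})=(m-i)\alpha,
\]
and so $m-i>40$. Set $q(e_j):=0$ for $i\le j<m-40$. For $j=m-40,\dots,m-1$ in turn, set
\[
J(e_j):=F_{<e_j},\qquad q(e_j):=\gamma(F_{<e_j})-(m-j)\alpha,
\]
where $\gamma$ refers to the new weights. This respects (P1) and (P2). Since $\sigma(J(e_j))\le40\alpha\le\beta/2$, we have $q(e_j)\ge\gamma(F_{<e_j})/2$. Hence $\gamma(F-e_m)\ge(3/2)^{40}\beta\ge1\ge c^*$. Truncation now gives a plan that satisfies (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
By~\cite[Theorem 1.1]{KLS}, the Achlioptas threshold is $n^{2-\theta}$ with $\theta$ as in~\eqref{eq:kls}. For the lower bound we use a plan that, like the strategy of~\cite{KLS}, watches only the last $s$ edges.

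Let $v:=v(F)$, $u:=(r^s-1)/(r-1)$ and $\alpha:=(v-2)/(m-s)$. We have $2^s-1\le u\le t$. So $2s\le t$ if $t\ge4$, and $s\le2$ if $t=3$. We claim that
\[
\alpha\le 1/m_2(F-x)\le 2/t\qquad\text{for every vertex $x$.}
\]
For $K_t$ we have $m_2(F-x)=t/2$, and the claim amounts to $2s\le t$. For $K_{t,t}$ we have $m_2(F-x)=(t^2-t-1)/(2t-3)\ge t/2$, and the claim amounts to $s(2t-3)\le t^2-2$, which holds. The claim gives (a). It also gives $\alpha\le2/u$, and hence $\alpha\le\theta$ by~\eqref{eq:kls}.

For $k=s,\dots,1$ let
\[
b_k:=\theta(m-k)-(v-2)\ge0,\qquad c_k:=b_k+(r-1)\sum_{k<i\le s}c_i.
\]
Give the $k$-th youngest edge $g$ the weight $c_k$ and the graph $J(g):=F_{<g}$, and give all other edges weight $0$. Then $c_k=rc_{k+1}+\theta$ for $k<s$. Therefore $rc_1=r^sb_s+\theta(u-1)=2-\theta$, and we have a plan. All its graphs satisfy $\mu_\alpha(J(g))\le2$. Finally, $(r-1)q(F-e_m)=c_1-b_1$ is $0$ if $s=1$, and at most $c^*-\theta<1-\alpha$ otherwise. So (b) and (c) hold for small enough $\beta$.
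\end{proof}

\section{A matching lower bound on the balanced Ramsey threshold}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}.

\subsection{Sparse boards}
For a subgraph $W$ of the board, let $\kappa(W)$ be the number of steps that contribute an edge to $W$, and set
\[
\phi(W):=v(W)-2e(W)+(2-\theta)\kappa(W).
\]
Adding an edge between two vertices of $W$ lowers $\phi$ by $\theta$ if it is the first edge from its step, and by $2$ otherwise. In particular $\phi\le\mu$. We call the board \emph{$L$-sparse} if $\phi(W)>0$ whenever $1\le e(W)\le L$. As $\phi$ is submodular, an $L$-sparse board satisfies
\begin{equation}\label{eq:subadd}
\phi(W\cup K)\le\phi(W)+\phi(K)\qquad\text{whenever }e(K)\le L.
\end{equation}

\begin{lemma}\label{lem:sparse}
For fixed $L$ and $N\ll n^{2-\theta}$, the board after $N$ steps is a.a.s.\ $L$-sparse.
\end{lemma}

\begin{proof}
It suffices to consider graphs without isolated vertices. There are finitely many such graphs with at most $L$ edges, and finitely many ways of grouping their edges into steps. For each choice, the expected number of occurrences is $O(n^{v-2e}N^{\kappa})=o(n^{\phi})$.
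\end{proof}

\subsection{The strategy}
For a graph $J$ of the plan, let $\sigma(J):=\max\{0,\mu_\alpha(J)-2\}$. Fix a small $\eta>0$. In each ordering, define the \emph{level} of $e_i$ by $\ell(e_i):=q(e_i)-\eta r^i$ if $q(e_i)>0$, and by $\ell(e_i):=0$ otherwise. The youngest edge always has level $c_0:=c^*-\eta r^m$. We take $\eta$ so small that the following hold:
\begin{itemize}
\item positive weights give positive levels, and $c_0>c^*/r$;
\item $\sigma(J)+\eta\le\beta$ for all graphs $J$ of the plan;
\item $\eta r^{m+1}$ is smaller than the reciprocal of the denominator of $\theta$.
\end{itemize}
Since $(r-1)\sum_{1\le j<i}r^j=r^i-r$, condition (P1) gives
\begin{equation}\label{eq:surplus}
\ell(g)+\eta\le2-\mu(J(g))+(r-1)\ell(J(g))\qquad\text{whenever }q(g)>0.
\end{equation}
The surplus $\eta$ takes the place of the tie-breaking rules in~\cite{MST,GS}.

Let $f$ be one of the edges presented in some step. A \emph{threat} of color $\chi$ with \emph{root} $f$ consists of an ordering, an edge $g$ with $q(g)>0$, and a copy of $J(g)$ on the board before this step. We require that the ends of $g$ are mapped to the ends of $f$, and that the edges of the copy have color $\chi$ and appeared in the given order. The level of the threat is $\ell(g)$, and each edge $h$ of the threat inherits a number $\ell(h)$ from the ordering. Note that a threat contains the ends of its root, but not the root itself.

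In each step Painter considers the $r$ cyclic shifts of one assignment of the colors to the new edges. The \emph{danger} of a shift is the largest level of a threat whose root would receive the color of the threat, or $0$ if there is no such threat. She chooses a shift of least danger.

For each rejected shift of positive danger, fix a threat that attains this danger, and call it a \emph{witness} of the step. Witnesses with the same root have different colors, and none has the color of that root. If $h$ is an edge of a threat and $\ell(h)>0$, then by (P2) the shift chosen in the step of $h$ had danger at least $\ell(h)$. This step therefore has $r-1$ witnesses, all of level at least $\ell(h)$.

A \emph{certificate} for an edge $f$ is a subgraph of the board before the step of $f$ that contains both ends of $f$. The following lemma is deterministic.

\begin{lemma}\label{lem:key}
There is a constant $L_0=L_0(F,r,\eta)$ with the following property. If the board is $L_0$-sparse and $f$ is the root of threats of level $c_0$ in $j$ different colors, then $f$ has a certificate $K$ with $e(K)\le L_0$ and $\phi(K)\le2-jc_0$.
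\end{lemma}

We first check that this lemma is all we need.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:sparse} we may assume that the board is $r(L_0+1)$-sparse. Suppose that Painter completes a monochromatic copy of $F$ in some step. The chosen shift has danger $c_0$ by (P3), and hence so have all shifts. Thus each edge $f$ of this step is the root of threats of level $c_0$ in $j_f$ colors, where $\sum_fj_f\ge r$.

Take the union of the $r$ certificates given by Lemma~\ref{lem:key}, and add the $r$ edges of the step. By~\eqref{eq:subadd} the resulting graph has
\[
\phi\le\sum_f(2-j_fc_0)-\theta-2(r-1)\le2-\theta-rc_0=\eta r^{m+1}.
\]
By the choice of $\eta$ this implies $\phi\le0$, contradicting sparseness.
\end{proof}

It remains to prove Lemma~\ref{lem:key}. The case $j=0$ is trivial. From now on we assume that the board is $L_0$-sparse, where
\begin{gather*}
\eta':=\frac{\eta}{(r+2)m},\qquad k_0:=r+r^2m\Bigl(1+\frac{2rm}{\eta}\Bigr),\\
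L_0:=\Bigl\lceil4rm+k_0\Bigl((r+2)m+\frac{2rm}{\eta'}\Bigr)\Bigr\rceil.
\end{gather*}

\subsection{Pieces and states}
A \emph{piece} is a threat $J$ together with a \emph{target} $c>0$ that is at most the level of $J$. The \emph{demand} of an edge $h$ of $J$ is $d(h):=\tau\ell(h)$, and the \emph{load} of the piece is $P(J):=(r-1)d(J)$. Here $\tau\in[0,1]$ is chosen minimal such that
\begin{equation}\label{eq:piece}
\mu(J)-P(J)\le2-c-\eta,
\end{equation}
which is possible by~\eqref{eq:surplus}. We call the piece a \emph{top piece} if $c=c_0$, and \emph{small} if $c\le c^*/r$. By (P3), a top piece is a copy of $F$ minus an edge, and every demand in every piece satisfies
\begin{equation}\label{eq:demand}
d(h)\le c^*/r,\qquad\text{and hence}\qquad (r-1)d(h)\le(2-\theta)/4<1/2.
\end{equation}

If $d(h)>0$, we regard the $r-1$ witnesses of the step of $h$ as \emph{witnesses of $J$}, and give each of them the \emph{value} $d(h)$. Those with root $h$ are \emph{direct}, and the others are \emph{indirect}. Thus the load is the total value of the witnesses of $J$. Each witness becomes a small piece if we take its value as its target.

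\begin{lemma}\label{lem:load}
Consider a piece $J$ with target $c$. Let $\Gamma:=c^*$ if it is a top piece, and $\Gamma:=c+\beta$ otherwise. Then $P(J)\le\Gamma$, and every set $A$ of at most $k$ edges of $J$ satisfies $(r-1)d(A)\le(1-r^{-k})\Gamma$.
\end{lemma}

\begin{proof}
We may assume that $\tau>0$, so that \eqref{eq:piece} is an equality. Let
\[
\Gamma_0:=2+\sigma(J)-\mu(J)=2-\min\{2,\mu_\alpha(J)\}+(\theta-\alpha)e(J)\ge0.
\]
Then $\Gamma_0+P(J)=c+\eta+\sigma(J)\le\Gamma$, where for top pieces we use the first part of (b).

Let $h$ be an edge of $J$ with $d(h)>0$, and let $J':=J(h)\subseteq J$. If $v(J')<v(F)$, then (a) applied to $J'+h$ gives $\mu_\alpha(J')\ge2$. Otherwise $J'$ is a spanning subgraph of $J$, and $\mu_\alpha(J')\ge\mu_\alpha(J)$. In both cases $2-\mu(J')\le\Gamma_0$. So \eqref{eq:surplus} yields $d(h)\le\Gamma_0+(r-1)d(J')$.

Now start with $\Gamma_0$ and add the terms $(r-1)d(h)$ from the oldest edge to the youngest. Each term multiplies the running sum by at most $r$. By induction, omitting $k$ terms leaves at least an $r^{-k}$-fraction of the total. This is the claim.
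\end{proof}

A \emph{state} consists of a subgraph $W$ of the board and a set of edge-disjoint pieces contained in $W$, each of them \emph{open} or \emph{closed}. Every open piece has a \emph{list}, consisting of some of its direct witnesses, and some of its vertices are designated as its \emph{guards}. We require the following.
\begin{enumerate}[(G1)]
\item The root of every witness on the list of $J$ contains a guard of $J$.
\item A guard of $J$ lies in no other open piece, and all edges of $W$ at this guard have the color of $J$.
\end{enumerate}
The \emph{potential} $\Phi$ of the state is $\mu(W)$, minus the total value of the lists of the open pieces, minus the total value of the indirect witnesses of all pieces. Unless stated otherwise, a newly created piece is open, its list contains all its direct witnesses, and its guards are all its vertices except the ends of its root.

A family of direct witnesses is \emph{clean} with respect to $W$ if each member meets $V(W)$ exactly in the ends of its root, and no two members share a vertex outside $V(W)$. An open piece with a clean list can be \emph{expanded}: we close it, and add the listed witnesses to $W$ as new small pieces. This preserves (G1) and (G2). Each new piece $J$ adds $\mu(J)-2$ to $\mu(W)$. So by~\eqref{eq:piece}, \emph{an expansion lowers $\Phi$ by at least $\eta$ per new piece}.

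\subsection{Collisions}
Let $J$ be a threat and $I:=J\cap W$. Since $\theta\ge\alpha$, condition (b) gives
\begin{equation}\label{eq:gain}
\mu(W)-\mu(W\cup J)=\mu(I)-\mu(J)\ge\mu_\alpha(I)-2-\beta.
\end{equation}
Let $U$ be a nonempty set of isolated vertices of $I$. Then (a) gives
\begin{equation}\label{eq:isolated}
\mu_\alpha(I)\ge|U|+2-\alpha\qquad\text{if }v(I)\ge|U|+2,
\end{equation}
and otherwise $I$ has no edges and $\mu_\alpha(I)=v(I)$.

\begin{lemma}\label{lem:collision}
Let $\cE$ be a family of direct witnesses whose roots are edges of $W$. Suppose that the root of each member has an end at which $W$ has no edge of that member's color. If $\cE$ is not clean, then we can lower $\mu(W)$ by at least $1-\alpha-2\beta$ by adding to $W$ either one member of $\cE$, or two members that meet $V(W)$ only in their roots.
\end{lemma}

\begin{proof}
If some member $J$ meets $V(W)$ in at least three vertices, then $J\cap W$ has an isolated vertex. So \eqref{eq:gain} and~\eqref{eq:isolated} show that adding $J$ lowers $\mu$ by at least $1-\alpha-\beta$.

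Otherwise all members meet $V(W)$ only in their roots, and two members $J_1,J_2$ share a vertex outside $V(W)$. Adding $J_1$ raises $\mu$ by at most $\beta$. The graph $I:=J_2\cap(W\cup J_1)$ has at least three vertices. If $J_1$ and $J_2$ have different colors, then $I$ has no edges. If they have the same color, then their roots differ, and an end of the root of $J_2$ that is not in $J_1$ is isolated in $I$. In both cases adding $J_2$ lowers $\mu$ by at least $1-\alpha-\beta$.
\end{proof}

The next lemma deals with any number of collisions at once. It needs the following condition on a state.
\begin{itemize}
\item[(L)] Every open piece has load at most $1-\alpha-2\beta$. Any two open pieces have total load at most $1-\beta$, unless $r=2$ and their colors differ.
\end{itemize}

\begin{lemma}\label{lem:close}
Suppose that a state satisfies \textup{(L)} and that no open piece has a clean list. Then all pieces can be closed without increasing $\Phi$, by adding to $W$ at most two threats per open piece.
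\end{lemma}

\begin{proof}
A list that is not clean stays so when $W$ grows. It therefore suffices to close at least one piece, while preserving (G1) and (G2) for the others. Let $J$ be an open piece.

Suppose first that all witnesses on its list meet $V(W)$ only in their roots. We add the threats given by Lemma~\ref{lem:collision} and close $J$. By (L) the potential does not increase, and by (G2) the added threats contain no guard of another open piece.

Otherwise there is a listed witness $J'$, of color $\chi$ say, for which $I:=J'\cap W$ has at least three vertices. We add $J'$ to $W$, and close all open pieces that have a guard in $J'$ and a color other than $\chi$. This preserves (G2). Let $k$ be the number of pieces closed; $J$ is one of them by (G1). Let $U$ be the set of their guards in $J'$. Then $|U|\ge k$, and the vertices of $U$ are isolated in $I$.

If $v(I)\ge|U|+2$, then by~\eqref{eq:gain} and~\eqref{eq:isolated}, $\mu(W)$ drops by at least $k-\alpha-\beta\ge k(1-\alpha-\beta)$. This covers the $k$ loads. Otherwise $\mu(W)$ drops by at least $v(I)-2-\beta$. Both ends of the root of $J'$ lie in $J$, so neither is a guard of another open piece. Hence $v(I)\ge\max\{3,k+1\}$. By (L) the $k$ loads sum to at most $\max\{1,k-1\}-\beta$, so they are again covered.
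\end{proof}

We will apply Lemma~\ref{lem:close} only to states in which all open pieces are small. For $r=2$ these states have a further property: given two open pieces of the same color, either one of them is a witness of a small piece, or both are witnesses of the same top piece. Let us verify (L) for such states.

By Lemma~\ref{lem:load}, a small piece has load at most $c^*/r+\beta\le1/2+\beta$. Its load is also at most $(r-1)q(F-e_m)$, taken in its own ordering. So either alternative of (c) gives the first part of (L). For $r\ge3$, two loads sum to at most $4/9+2\beta$. For $r=2$, Lemma~\ref{lem:load} shows that a witness of a small piece has value at most $1/4+\beta/2$, and that two witnesses of one top piece have total value at most $3/4$. So two loads of the same color sum to at most $3/4+5\beta/2$. As $\beta\le1/20$, condition (L) follows.

\subsection{Small targets}
We now turn the potential into a value of $\phi$ by accounting for the indirect witnesses.

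\begin{lemma}\label{lem:assemble}
Consider a state with $k$ pieces, all closed. Let $h$ range over the edges of pieces with $d(h)>0$, and $f$ over the other edges of the step of $h$ that are the root of $j_f\ge1$ witnesses. Suppose that each such $f$ has a certificate $K_f$ with at most $L_0$ edges and
\[
\phi(K_f)\le2-j_fd(h)-\eta'e(K_f).
\]
Then there is a graph $K\supseteq W$, using no step later than those that meet $W$, with
\[
\phi(K)\le\Phi-\eta'e'\qquad\text{and}\qquad e(K)\le e(W)+(r-1)mk+e',
\]
where $e'$ is the total number of edges in some of the certificates $K_f$.
\end{lemma}

\begin{proof}
Start with the edgeless graph on $V(W)$, and go through the steps that meet $W$ in chronological order. When we reach a step, the current graph contains no edge of it.

If the step has a single edge $h$ in $W$, we add the associated certificates $K_f$ (if any), then $h$, and then the associated edges $f$. By~\eqref{eq:subadd}, $\phi$ changes by at most
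\[
-\theta+\sum_f(\phi(K_f)-2)\le-\theta-\sum_fj_fd(h)-\eta'\sum_fe(K_f).
\]
Here $\sum_fj_fd(h)$ is the value of the indirect witnesses belonging to $h$.

If the step has $i\ge2$ edges in $W$, we add only these edges. Then $\phi$ drops by $i\theta+(i-1)(2-\theta)$. By~\eqref{eq:demand}, the second term is at least the value of the indirect witnesses belonging to these $i$ edges. Summing over all steps proves the lemma.
\end{proof}

\begin{lemma}\label{lem:small}
Let $0<c\le c^*/r$ and $1\le j\le r-1$. Let $J_1,\dots,J_j$ be threats of different colors with the same root $f$, all of level at least $c$.
\begin{enumerate}[\upshape(i)]
\item The edge $f$ has a certificate $K$ with $\phi(K)+\eta'e(K)\le2-jc$ and $e(K)\le2/\eta'$.
\item Every sequence of expansions that starts from the single piece $J_1$ with target $c$ leads to at most $2/\eta$ pieces.
\end{enumerate}
\end{lemma}

\begin{proof}
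We use induction on the step of $f$. Suppose that two of the threats share a vertex outside $f$. Their union $K$ has $\phi(K)\le2(2+\beta)-3$ and $\eta'e(K)\le\eta\le\beta$. Since $jc<1/2$, this proves (i). Statement (ii) concerns only the case $j=1$. So we may assume that the threats meet only in the ends of $f$.

Let $W$ be their union, and make each of them a piece with target $c$. This is a state with $\Phi\le2-jc-j\eta$. Perform any sequence of expansions, and continue until none is possible. The descendants of any piece can also be obtained by expansions that start from this piece alone. Applying (ii) to the witnesses of $J_1,\dots,J_j$, we see that the final number $k$ of pieces is at most $j(1+2rm/\eta)\le k_0$.

Now Lemma~\ref{lem:close} gives a state without open pieces, with $e(W)\le3mk$ and $\Phi\le2-jc-\eta k$. By (i) for earlier steps we may apply Lemma~\ref{lem:assemble}. We obtain a certificate $K$ for $f$ with $e(K)\le L_0$ and
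\[
\phi(K)\le2-jc-\eta k-\eta'e',\qquad e(K)\le(r+2)mk+e'.
\]
By the choice of $\eta'$, this gives $\phi(K)+\eta'e(K)\le2-jc$. Sparseness gives $\phi(K)\ge0$, and therefore $e(K)\le2/\eta'$ and $k\le2/\eta$.
\end{proof}

\subsection{Top pieces}
Top pieces may be too heavy for (L), so the first round of expansions needs a separate argument.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Regard the $j$ threats as top pieces $R_1,\dots,R_j$, and let $W_0$ be their union. Our aim is a state with $\Phi\le2-jc_0$ in which all open pieces are small.

\emph{Step 1: overlaps of the top pieces.} Let $X:=\sum_i(v(R_i)-2)+2-v(W_0)\ge0$. The $R_i$ are edge-disjoint, so
\[
\mu(W_0)=2+\sum_i(\mu(R_i)-2)-X.
\]
By (b) we have $\mu(R_i)\le2$, so sparseness implies $X\le1$. Let $S$ consist of the ends of $f$ and the vertices that lie in two of the $R_i$. Then $|S|=2+X$.

Discard the direct witnesses whose root lies inside $S$. At most $2X$ edges of $W_0$ lie inside $S$, so by~\eqref{eq:demand} the discarded value is at most $X$. Let $\cE_\chi$ be the family of the remaining direct witnesses of color $\chi$. By~\eqref{eq:piece},
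\begin{equation}\label{eq:start}
\mu(W_0)-\sum_\chi(\text{value of }\cE_\chi)-(\text{value of the indirect witnesses})\le2-jc_0.
\end{equation}
The root of each member of $\cE_\chi$ has an end outside $S$. This end lies in only one $R_i$, and the color of that $R_i$ is not $\chi$. Hence $\cE_\chi$ satisfies the hypothesis of Lemma~\ref{lem:collision} with respect to $W_0$.

\emph{Step 2: one color at a time.} For each color $\chi$ we find a union $B_\chi$ of at most four members of $\cE_\chi$, and a family $\cN_\chi\subseteq\cE_\chi$ that is clean with respect to $W_0\cup B_\chi$, such that
\begin{equation}\label{eq:pay}
\mu(W_0)-\mu(W_0\cup B_\chi)\ge\text{value of }\cE_\chi\setminus\cN_\chi.
\end{equation}
If $\cE_\chi$ is clean, we take $B_\chi=\emptyset$ and $\cN_\chi=\cE_\chi$. Otherwise let $B$ be the union of the threats given by Lemma~\ref{lem:collision}.

At most $r-1$ top pieces contribute to $\cE_\chi$, and $R_i$ contributes a value of at most $d(R_i)$. So under the first alternative of (c), the value of $\cE_\chi$ is at most $1-\alpha-2\beta$, and we take $B_\chi=B$ and $\cN_\chi=\emptyset$.

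Under the second alternative we have $r=2$. Then $\cE_\chi$ comes from a single top piece $R$ and has value at most $1$. Let $U:=(V(R)\cap V(B))\setminus S$. If $|U|\ge5$, then $B$ is a single threat, and the vertices of $U$ are isolated in $B\cap W_0$. By~\eqref{eq:gain}, adding $B$ lowers $\mu$ by more than $1$, and we again take $B_\chi=B$ and $\cN_\chi=\emptyset$.

If $|U|\le4$, then at most $\binom72=21$ edges lie inside $U\cup S$. By Lemma~\ref{lem:load}, the members of $\cE_\chi$ rooted at these edges have total value at most $1-2^{-21}\le1-\alpha-2\beta$. The other members form a family $\cE'$ that satisfies the hypothesis of Lemma~\ref{lem:collision} with respect to $W_0\cup B$. If $\cE'$ is clean, we take $B_\chi=B$ and $\cN_\chi=\cE'$. If not, we apply Lemma~\ref{lem:collision} once more, let $B_\chi$ be the union of $B$ and the new threats, and take $\cN_\chi=\emptyset$. In this last case $\mu$ has dropped by at least $2(1-\alpha-2\beta)\ge1$. Thus \eqref{eq:pay} holds in all cases.

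\emph{Step 3: combining the colors.} Let $Z_\chi$ be the union of $B_\chi$ and the members of $\cN_\chi$, and let $W:=W_0\cup\bigcup_\chi Z_\chi$. Call a vertex $x\notin V(W_0)$ \emph{shared} if it lies in $a_x\ge2$ of the graphs $Z_\chi$. These graphs are edge-disjoint, so
\[
\mu(W)=\mu(W_0)+\sum_\chi\bigl(\mu(W_0\cup Z_\chi)-\mu(W_0)\bigr)-Y,\qquad Y:=\sum_{x\text{ shared}}(a_x-1).
\]
We close the top pieces and make the members of all $\cN_\chi$ open small pieces. With their full lists, the potential would be at most $2-jc_0-Y$, by \eqref{eq:piece}, \eqref{eq:start} and~\eqref{eq:pay}.

As guards of a new piece we take its vertices that are neither shared nor in its root. This ensures (G2). To ensure (G1), we delete from its list the witnesses whose root contains no guard. If the piece has $i$ shared vertices, the deleted value is at most $i/2$. Indeed, for $i=0$ nothing is deleted. For $i=1$ at most two edges are affected, and Lemma~\ref{lem:load} gives the bound $(1-r^{-2})(c^*/r+\beta)\le1/2$. For $i\ge2$ the whole load is at most $1$.

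A shared vertex $x$ lies in at most $a_x$ new pieces, and $a_x/2\le a_x-1$. So the total deleted value is at most $Y$, and we have a state with $\Phi\le2-jc_0$.

\emph{Step 4: conclusion.} Expand as long as possible. By Lemma~\ref{lem:small}(ii), applied to the witnesses of the pieces created in Step~3, we end with $k\le k_0$ pieces. Lemma~\ref{lem:close} closes all of them and leaves $e(W)\le3mk+4rm$. By Lemma~\ref{lem:small}(i) we may apply Lemma~\ref{lem:assemble}. It yields a certificate $K$ for $f$ with $e(K)\le L_0$ and $\phi(K)\le2-jc_0$.
\end{proof}

\section{The sparse case}\label{sec:sparse}

In this section we prove Theorem~\ref{thm:sharp}. We embed the pigeon-hole construction of~\cite{GS} in a $2$-balanced graph. The upper bound uses a deterministic game, following the method that Belfrage, M\"utze and Sp\"ohel~\cite{BMS} developed for the game without the balancing constraint.

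The deterministic game is played on a finite vertex set $V$. In each move a second player, Builder, presents $r$ new edges, and Painter colors them as before. A \emph{subposition} $B$ consists of some vertices and some of the presented $r$-sets on these vertices. It satisfies $\phi(B)=v(B)-(2r-2+\theta)\kappa(B)$. A position is \emph{legal} if all its subpositions have $\phi\ge0$.

\begin{lemma}\label{lem:builder}
If Builder can force a monochromatic copy of $F$ while keeping the position legal, then Painter a.a.s.\ loses the balanced Ramsey game within $N\gg n^{2-\theta}$ steps.
\end{lemma}

\begin{proof}
We may assume that $N\ll n^2$. Let $p:=N/n^{2r}$, and divide the $N$ steps into $|V|^2$ rounds of equal length. We show by induction that a.a.s., after $k$ rounds, either Painter has lost or the board contains $\Omega(n^{|V|}p^k)$ copies of some colored position $B$ that Builder's strategy reaches in $k$ moves. A copy is a labeled one, and it must map $r$-sets to steps.

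Let $T$ be Builder's next move in $B$. Ignoring colors, the expected number of copies of $B$ in which a pair of $T$ is already an edge is $O(n^{|V|}p^kN/n^2)$. So a.a.s.\ we can fix $M=\Theta(n^{|V|}p^k)$ colored copies in which this does not happen. Let $Z$ count those among them whose set $T$ is presented as a step of the next round. Then $\mathbb EZ=\Theta(Mp)$.

Two copies with the same image of $T$ intersect in a subposition $B'$ that contains the vertices of $T$. By legality, $n^{v(B')}p^{\kappa(B')+1}\to\infty$. The expected number of pairs with a given $B'$ is $O(M^2/(n^{v(B')}p^{\kappa(B')}))=o(M^2p)$. So a.a.s.\ only $o(M^2p)$ ordered pairs of copies, equal or not, have the same image of $T$. For any other pair, the probability that both sets are presented is at most $1+o(1)$ times the product of the two probabilities. Thus $\operatorname{Var}Z=o((\mathbb EZ)^2)$, and a.a.s.\ $Z=\Omega(Mp)$. Painter colors $T$ in the same way in at least $Z/r!$ of these copies, which completes the induction.
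\end{proof}

To describe Builder's moves, let $G$ be a colored graph with edge weights $w$. For $A\subseteq V(G)$ set
\[
D_G(A):=\min\{v(H)-w(H):H\subseteq G,\ A\subseteq V(H)\}.
\]
A position \emph{supports} $G$ if it contains $G$ and all its subpositions $B$ satisfy $\phi(B)\ge D_G(V(B)\cap V(G))$. If $D_G(\emptyset)=0$, such a position is legal. The empty position supports every edgeless graph. Builder can add a pair $f$ to $G$ in two ways.

In a \emph{free move} he presents $f$ together with $r-1$ disjoint edges on unused vertices. Painter chooses the color of $f$, and the new position supports $G+f$ with $w(f)=\theta$.

In a \emph{forcing move} he first repeats his play so far on disjoint vertex sets, until $r$ of the runs support identically colored and weighted copies of $G$. He then presents the $r$ copies of $f$. One of them receives whichever color he wants, and he continues with that copy of $G$. Provided that $D_G(\emptyset)=0$, the new position supports $G+f$ with
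\[
w(f)=\theta+(r-1)(2-D_G(f)).
\]
Indeed, let $B$ be a subposition that meets this copy of $G$ in the vertex set $A$. If $B$ contains the new $r$-set, then
\[
\phi(B)\ge D_G(A)+(r-1)D_G(f)-(2r-2+\theta)=D_G(A)-w(f)\ge D_{G+f}(A).
\]
If it does not, then $\phi(B)\ge D_G(A)\ge D_{G+f}(A)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $k:=3r+3$. The graph $F$ has edges $ab,ax_1,ax_2,ax_3$, and for each $i$ a path of length $k$ from $a$ to $x_i$ and a path of length $k-1$ from $x_i$ to $b$. All these paths are internally disjoint. So $F$ is the union of six cycles of length $k+1$: three \emph{petals}, each consisting of $ax_i$ and the first path, and three \emph{pages}, each consisting of $ab$, $ax_i$ and the second path.

The graph arises from one edge by repeatedly joining the ends of an edge by a path of length $k$. By induction it is $2$-balanced, with $m_2(F)=k/(k-1)=1+1/(3r+2)$. Let $\alpha:=1-1/k$ and $\theta:=\alpha+\delta$, and set
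\begin{align*}
y&:=\theta(rk+1)-r(k-1)-1=\delta(rk+1)-1/k,\\
z&:=\theta(k-1)-(k-2)=\delta(k-1)+1/k.
\end{align*}
We choose $\delta$ such that
\begin{equation}\label{eq:delta}
(2r+1)y+3z=c^*.
\end{equation}
At $\delta=1/(k(rk+1))$ we would have $y=0$ and $3z<1/r<c^*$. So the solution of~\eqref{eq:delta} has $\delta>1/(k(rk+1))$ and $y>0$. It follows that $c^*<5/9$, that $8/9<\theta<1$, and that $rk\delta<y+z<\theta$.

\emph{The balanced Ramsey game.} Builder starts with vertices $a,b,x_1,\dots,x_{2r+1}$. For each $i$ and each color, he uses forcing moves to build two paths in that color: one of length $k$ from $a$ to $x_i$, and a pendant one of length $k-2$ from $x_i$.

The blocks of this graph are single edges and unions of $r$ parallel paths. A subgraph of such a union that contains a cycle has $\mu\ge2-rk\delta\ge2-\theta$. Since $\theta<1$, it follows that every subgraph with at least two vertices has $\mu\ge2-\theta$. Hence $D_G(f)=2$ in each of these moves, and all weights equal $\theta$.

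Next he adds all edges $ax_i$ by free moves. We call these edges, together with the paths from $a$ to the $x_i$, the \emph{core}. For each $i$, a subgraph of the part between $a$ and $x_i$ that contains $a$ has $\mu\ge\min\{1,2-\theta-rk\delta\}=1-y$. So every nonempty subgraph of the core has $\mu\ge1-(2r+1)y$.

Three of the edges $ax_i$ have the same color, say red. For each of these three indices, Builder forces a red edge from $b$ to the free end $p_i$ of the red pendant path at $x_i$. We check that $D_G(p_ib)=2$ in each of these moves. Let $H$ contain $p_i$ and $b$. If $H$ misses the core, it is a forest with $p_i$ and $b$ in different components, so $\mu(H)\ge2$. Otherwise the contributions to $\mu(H)$ are as follows. The core contributes at least $1-(2r+1)y$, and $b$ contributes $1$. Each of at most two complete paths to $b$ contributes $-z$. The path containing $p_i$ contributes at least $(k-2)(1-\theta)=\theta-z$, and the rest contributes at least $0$. By~\eqref{eq:delta} we get $\mu(H)\ge2-c^*+\theta\ge2$.

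After these three moves, the same count shows that all subgraphs have $\mu\ge0$, and that $D_G(ab)\ge2-(2r+1)y-3z=2-c^*$. Finally Builder forces $ab$ to be red, which completes a red copy of $F$. The weight of $ab$ is at most $\theta+(r-1)c^*=2-c^*$, so $D_G(\emptyset)=0$ still holds. By Lemma~\ref{lem:builder}, the balanced Ramsey threshold is at most $n^{2-\theta}$.

\emph{The Achlioptas game.} By Theorem~\ref{thm:mst} and Lemma~\ref{lem:weights}, it remains to show that in every ordering the canonical weights satisfy $q(e_m)>c^*$.

Suppose first that $e_m$ lies in no petal. Number the petals in the order of their youngest edges $g_1,g_2,g_3$. Let $A_i$ be the union of the first $i$ petals, let $A_0$ be the single vertex $a$, and let $Y_i:=1-\lambda(A_i)$. Then $\lambda(A_i-g_i)\le2-Y_{i-1}-k\delta$, and so $q(g_i)\ge Y_{i-1}+k\delta$. Consequently
\[
\lambda(A_i)\le2-\theta-r(Y_{i-1}+k\delta)=1-y-rY_{i-1}.
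\]
This gives $Y_3\ge(r^2+r+1)y$. Since $\lambda(F-e_m)\le\lambda(A_3)+1-3z$, we obtain
\[
q(e_m)\ge(r^2+r+1)y+3z>(2r+1)y+3z=c^*.
\]

Suppose now that $e_m$ lies in a petal, say the one through $x_3$. Let $A$ be the union of the petals and pages through $x_1$ and $x_2$, and let $g$ be the youngest edge of $A$. The graph $A-g$ has $4k$ edges and satisfies $\sigma(A-g)=0$, so $q(g)\ge\gamma(A-g)$. Moreover, $A-g$ contains at least two of the four cycles. The youngest edge of each of these two cycles has weight at least $k\delta$, and an edge that is youngest in both has weight at least $2k\delta$. Hence $\gamma(A-g)\ge4k\delta+2(r-1)k\delta=2(r+1)k\delta$. By~\eqref{eq:gamma},
\[
q(e_m)=\gamma(F-e_m)\ge r\gamma(A-g)>\frac{2r(r+1)}{3r(r+1)+1}\ge\frac{12}{19}>c^*.
\]
Thus $1/m^{r*}(F)<\theta$, and the Achlioptas threshold exceeds $n^{2-\theta}$ by a power of $n$.
\end{proof}

\end{document}
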